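\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{innerax}{Axiom}
\newenvironment{ax}[1]{\renewcommand\theinnerax{#1}\innerax}{\endinnerax}

\title{How Much Context Does Preference Aggregation Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To escape Arrow's impossibility theorem, the social ranking of two alternatives has to depend on other alternatives. We determine how many. We consider continuous, strongly Paretian rules that aggregate the expected utility preferences of $n$ individuals into an expected utility preference and that disregard redundant alternatives. Every such rule needs a context of at least $n+1$ alternatives, however this context is selected. Relative utilitarianism needs $2n$. For $n\geq3$, exactly one anonymous rule attains the minimum, up to degenerate profiles. It adds up utilities, each measured in units of the individual's gain from the Pareto improvement with the largest Nash product. We also identify all rules that attain the minimum without anonymity.
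\end{abstract}

\section{Introduction}

When a social planner ranks two alternatives, how many other alternatives does she have to take into account? Arrow (1963) demanded that the answer be none, and showed that a rational and benevolent planner must then follow a dictator. This remains true when individuals have von Neumann--Morgenstern (vNM) preferences over lotteries (Kalai and Schmeidler, 1977; Hylland, 1980). The best-known way out is relative utilitarianism, which scales each individual's utility to the unit interval and adds up the results. Peitler and Schlag (2026) derive this rule with the aim of giving up as little of Arrow's independence as possible. Under their key axiom, deleting alternatives from the menu has no consequence as long as each of the $n$ individuals keeps a best and a worst one. Up to $2n$ alternatives thus serve as context.

An axiom of this kind specifies in advance which alternatives may matter, so it cannot tell us whether they have to. Consider the three individuals in Figure \ref{fig:ex}.
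\begin{figure}[h]
\centering
\begin{tabular}{c|ccccc}
 & $a$ & $b$ & $x$ & $y$ & $z$\\ \hline
$i=1$ & 0 & 6 & 4 & 0 & 12\\
$i=2$ & 0 & 6 & 0 & 3 & 1\\
$i=3$ & 0 & 6 & 0 & 0 & 1
\end{tabular}
\caption{Utilities of five alternatives.}
\label{fig:ex}
\end{figure}
Relative utilitarianism ranks $y$ above $x$ when $z$ is in the menu, and $x$ above $y$ when it is not. Yet the planner regards $z$ as neither best nor worst. She could instead have taken the move from $a$ to $b$, which benefits everyone, as a common unit of utility. The presence of $z$ would then have been immaterial. This suggests that there are rules that stay closer to Arrow.

We look for the closest ones without prescribing what the context should be. A \emph{context} is any subset of the menu such that, as long as it is kept, deleting other alternatives leaves the social ranking of the remaining ones unchanged. It may depend on the menu and on the preferences in an arbitrary way. We only count its elements. Arrow's independence says that the empty set is always a context. We maintain that the planner is a vNM agent, that her ranking is continuous in individual preferences, and that she disregards alternatives that merely duplicate a lottery.

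We obtain three results. First, giving positive weight to $d\geq2$ individuals requires a context of $d+1$ alternatives, and this bound is exact. Thus dictatorship persists with a context of two alternatives, and the strong Pareto condition requires $n+1$. Second, and this is our main result, the minimum determines the rule. For $n\geq3$ there is, apart from degenerate profiles, only one anonymous and strongly Paretian rule with a context of $n+1$ alternatives. It finds the Pareto improvement with the largest product of individual gains, takes each individual's gain as her unit of utility, and adds up. We call it \emph{Nash utilitarianism}. In Figure \ref{fig:ex} it selects the move from $a$ to $b$. Third, we classify the rules that attain the minimum when anonymity is dropped. All of them maximize a weighted Nash product over pairs of lotteries.

\subsection{Literature}

Harsanyi (1955) shows that a vNM planner who respects unanimous indifference maximizes a weighted sum of utilities. Dhillon and Mertens (1999) obtain the relative utilitarian weights from weakened versions of Arrow's axioms, among them independence of redundant alternatives. Peitler and Schlag (2026) obtain them from the stronger independence condition described above. We use their framework and several of their axioms. Adapting an example of Sprumont (2013), they also show that disregarding redundant alternatives is compatible with other weights.

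The amount of information needed to avoid Arrow's theorem has been studied for ordinal preferences by Campbell and Kelly (2000, 2007) and for economic environments by Fleurbaey, Suzumura and Tadenuma (2005). To our knowledge, neither the minimal context nor the rules attaining it were known for vNM preferences. Our measure is analogous to the size of a basis in abstract linear programming; see G\"artner et al.\ (2008).

The closest relative of our representation is due to Vartiainen (2007). He studies solutions that select both an outcome and a reference point, and shows that extensions of the axioms of Nash (1950) lead to maximizing the Nash product over both. The pair of lotteries used by Nash utilitarianism is his solution. In his model it is given that the solution is a single pair, and the axioms are imposed on that pair. Likewise, Kaneko and Nakamura (1979) start from a given reference alternative. Here no pair or reference point is given, and most of our work goes into proving that one exists and is unique. The final step of our proof follows the arguments of Nash (1950) and Kalai (1977). The link between the Nash product and utilitarian weights that equalize gains is classical; see Shapley (1969).

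\section{Axiomatization}

Let $N=\{1,\dots,n\}$, $n\geq2$, be the individuals, and let $A$ be an infinite set of possible alternatives. We write $\triangle B$ for the lotteries with finite support in $B\subseteq A$. A profile $R$ lists a vNM preference $\succcurlyeq_i^R$ on $\triangle A$ for each $i\in N$. It is represented by some $u=(u_1,\dots,u_n):A\to\R^n$, which we extend to lotteries by taking expectations. A \emph{menu} is a finite non-empty set $S\subset A$, and a \emph{state} is a pair $(S,R)$. An \emph{aggregation rule} specifies for every state a relation $\succcurlyeq_*^{(S,R)}$ on $\triangle S$, the planner's \emph{evaluation}. Two relations \emph{agree} on $T$ if they coincide on $\triangle T$.

A state is \emph{diverse} if $u(S)$ does not lie in a hyperplane of $\R^n$. If $|S|>n$, this holds for an open and dense set of utilities.

We begin with rationality, benevolence and impartiality.

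\begin{ax}{RA}[Rationality]
Every evaluation has an expected utility representation.
\end{ax}

\begin{ax}{P}[Pareto]
If $x,y\in\triangle S$ and $x\succcurlyeq_i^Ry$ for all $i$, then $x\succcurlyeq_*^{(S,R)}y$. The social preference is strict if all individual preferences are.
\end{ax}

\begin{ax}{SP}[Strong Pareto]
P holds, and the social preference in P is strict as soon as one individual preference is.
\end{ax}

\begin{ax}{AN}[Anonymity]
Permuting the preferences among the individuals does not change the evaluation.
\end{ax}

The next two axioms are taken from Peitler and Schlag (2026). Neither prevents the ranking of two alternatives from depending on the rest of the menu.

\begin{ax}{IIA}[Independence of Irrelevant Alternatives]
If each individual's preferences under $R$ and $R'$ agree on $S$, then the evaluations in $(S,R)$ and $(S,R')$ coincide.
\end{ax}

\begin{ax}{MIRA}[Menu Independence of Redundant Alternatives]
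Let $T\subseteq S$. If for every $a\in S\setminus T$ there is an $x\in\triangle T$ such that all individuals are indifferent between $a$ and $x$, then $\succcurlyeq_*^{(S,R)}$ and $\succcurlyeq_*^{(T,R)}$ agree on $T$.
\end{ax}

We require continuity at diverse states only.

\begin{ax}{CO}[Continuity]
Let $(S,R)$ be diverse, and let the profiles $R^m$ have representations that converge on $S$ to a representation of $R$. If $x\succcurlyeq_*^{(S,R^m)}y$ for all $m$, then $x\succcurlyeq_*^{(S,R)}y$.
\end{ax}

A rule is \emph{regular} if it satisfies RA, IIA, MIRA and CO. We now measure how far a rule departs from Arrow's independence.

\begin{definition}
A set $C\subseteq S$ is a \emph{context} of $(S,R)$ if $\succcurlyeq_*^{(S,R)}$ and $\succcurlyeq_*^{(T,R)}$ agree on $T$ for every menu $T$ with $C\subseteq T\subseteq S$. The \emph{context size} of a rule is the least $k$ such that every state has a context with at most $k$ elements. It is infinite if there is no such $k$.
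\end{definition}

Arrow's independence is IIA together with context size zero. Our benchmark is relative utilitarianism with utilities normalized on the menu, which Peitler and Schlag call menu-contingent utilitarianism.

\begin{proposition}\label{prop:ru}
Relative utilitarianism is regular, satisfies SP and AN, and has context size $2n$.
\end{proposition}

Harsanyi's (1955) theorem states that if the planner and the individuals have vNM preferences on $\triangle S$, and the planner is indifferent whenever all individuals are, then the evaluation is represented by $\sum_i\lambda_iu_i$ for some $\lambda\in\R^n$. In a diverse state, the differences $u(x)-u(y)$ fill a neighborhood of zero. Hence $\lambda$ is unique up to a positive factor. It is non-negative and non-zero under P, and strictly positive under SP. We say that $i$ \emph{has a say} in the state if $\lambda_i>0$.

\begin{theorem}[Minimal Context]\label{thm:lower}
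Consider a regular rule that satisfies P. If $d\geq2$ individuals have a say in some diverse state, then its context size is at least $d+1$. This bound is attained for every $d\in\{2,\dots,n\}$. If the context size is at most two, then one and the same individual is a dictator in all diverse states.
\end{theorem}

We now define the rule that attains the bound for $d=n$. Given a state, let $I$ be the set of individuals who gain strictly in some Pareto improvement between two lotteries in $\triangle S$. In a diverse state, $I=N$. Choose $p,q\in\triangle S$ to maximize
\[
\prod_{i\in I}\bigl(u_i(p)-u_i(q)\bigr)
\]
subject to all factors being positive. The gains $\gamma_i:=u_i(p)-u_i(q)$, $i\in I$, are unique, since the feasible gains form a convex set and the logarithm of the product is strictly concave. \emph{Nash utilitarianism} is the rule represented by
\begin{equation}\label{eq:nu}
\sum_{i\in I}\frac{u_i}{\gamma_i},
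\end{equation}
where an empty sum is zero. The evaluation does not depend on the choice of $u$.

\begin{theorem}[Nash Utilitarianism]\label{thm:main}
Let $n\geq3$. Nash utilitarianism is regular, satisfies SP and AN, and has context size $n+1$. Every regular rule that satisfies SP and AN and has context size at most $n+1$ coincides with it in all diverse states.
\end{theorem}

Without anonymity, the rule is determined up to finitely many parameters. Fix signs $\sigma\in\{-1,1\}^n$ and vectors $\alpha,c\in\R^n_{++}$. In a diverse state, let $\gamma$ maximize $\prod_i\gamma_i^{\alpha_i}$ among all strictly positive vectors of the form $\gamma_i=\sigma_i(u_i(p)-u_i(q))$ with $p,q\in\triangle S$. Consider the evaluation represented by
\begin{equation}\label{eq:asym}
\sum_{i\in N}c_i\,\frac{u_i}{\gamma_i}.
\end{equation}

\begin{theorem}[All Rules with Minimal Context]\label{thm:all}
Let $n\geq3$. If a regular rule satisfies SP and has context size at most $n+1$, then there are $\sigma,\alpha,c$ such that (\ref{eq:asym}) represents it in all diverse states. Conversely, every choice of $\sigma,\alpha,c$ arises from such a rule.
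\end{theorem}

Uniqueness requires a third individual.

\begin{proposition}\label{prop:two}
For $n=2$, there are two regular rules with context size three that satisfy SP and AN and differ in a diverse state.
\end{proposition}

Appendix \ref{app:nec} proves that the axioms imply the bound and the representations. Appendix \ref{app:suf} verifies that the rules have the stated properties and proves the two propositions.

\subsection{Discussion}

Nash utilitarianism has a simple description in diverse states. The first-order condition for the Nash product is
\[
\sum_{i\in N}\frac{u_i(x)-u_i(y)}{\gamma_i}\leq n\qquad\text{for all }x,y\in\triangle S,
\]
with equality at $(p,q)$. So $p$ is socially best and $q$ is socially worst, and alternatives that the planner ranks strictly in between can be deleted without effect. Relative utilitarianism takes its context from the extremes of each individual, whereas Nash utilitarianism takes it from the extremes of society. By the inequality of arithmetic and geometric means, the weights $1/\gamma_i$ also minimize the range of social welfare among all positive weights with the same product.

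IIA confines the context to the menu. A planner who also wishes to consult infeasible alternatives is covered by reading $S$ as the set of all alternatives she considers.

Our results have three limitations. The uniqueness statements concern diverse states, and we do not claim that (\ref{eq:nu}) is the only way to complete the rule elsewhere. The proofs use arbitrarily large finite menus, which is why $A$ is infinite. Finally, we do not know whether CO or MIRA can be dropped from Theorem \ref{thm:main}.

\section{Sketch of Proof}

By IIA and MIRA, the weights depend only on the convex set $K$ of feasible utility vectors. If we double one coordinate of $K$, the corresponding weight must be halved. This already shows that $n$ alternatives are needed under SP. Take the menu with utility vectors $0$, $e_i$ and $e_i/2$ for $i\in N$, where $e_i$ is the $i$th unit vector. Deleting $e_i$ doubles the relative weight of $i$, so every context contains $e_1,\dots,e_n$. The difficulty lies in finding the last alternative and in showing that it leaves no freedom.

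We first approximate a smooth and strictly convex set $K$ by a large menu whose smallest context is as large as possible. If we split an alternative of this menu into several nearby ones, only one of them is needed in the context. It follows that each element of the context influences the weights through a single number, which is approximately its displacement orthogonal to the boundary of $K$. A context of $k$ alternatives therefore transmits $k$ numbers.

These numbers must register the $n-1$ relative utility scales. They also respond to translations and to common changes of scale, which have no bearing on the weights. This uses up one number for each distinct location in the context, at least up to three locations. We make the count rigorous with the Borsuk--Ulam theorem. For $k\leq n$ the context collapses in the limit to one point, which cannot determine any scale. For $k=n+1$ it collapses to two points. We call such a pair an \emph{anchor}.

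Next, we show that a smooth and strictly convex set has only one anchor. If there were two, we could move them separately, and the rule would have to switch from following one to following the other. By continuity it can switch only where both prescribe the same weights. This takes $n-1$ equations. For $n\geq3$ one can walk around the solutions of these equations, so no switch can occur.

Finally, we apply the rule to an increasingly flat double cone. Seen from its anchor, such a cone eventually fills the space between two parallel hyperplanes. This fixes the weights for every set that contains the anchor and lies between the hyperplanes. As in Nash's argument, any set can be rescaled into this position by maximizing a Nash product.

\section{Applications}

\subsection{Intensity of Preferences}

Peitler and Schlag motivate context with an example that they attribute to Pearce. Under $x$, four children have a slightly higher number of toys than under $y$, but a fifth child dies. Under $z_i$, $i\leq4$, child $i$ dies instead of the fifth. Let a child's utility be $0$ if she dies, $1-\varepsilon$ under $y$, and $1$ otherwise, where $0<\varepsilon<1/5$.

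The sum of utilities is $5-5\varepsilon$ under $y$ and $4$ under each of the other five alternatives. So the gains from any Pareto improvement add up to at most $1-5\varepsilon$. Moving from the uniform lottery over $x,z_1,\dots,z_4$ to $y$ divides exactly this amount equally, and hence maximizes the Nash product. Nash utilitarianism thus uses equal weights and ranks $y$ above $x$. The minimal context suffices for the judgment that the example calls for.

\subsection{Bargaining}

Suppose the menu contains a disagreement alternative $a_0$ that is worst for everyone, and that the state is diverse. Replacing $q$ by $a_0$ weakly increases all gains. We may therefore take $q=a_0$, and $p$ is the Nash bargaining solution. By Theorem \ref{thm:main}, for $n\geq3$ an arbitrator who satisfies our axioms and uses minimal context must rank the Nash solution at the top.

Peitler and Schlag observe that the best lotteries of a vNM arbitrator cannot always be exactly those that yield the Nash solution. There is no conflict, as our arbitrator also ranks every alternative in the support of $p$ at the top.

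\section{Conclusion}

Among regular rules, giving all $n$ individuals a say costs exactly $n+1$ alternatives of context. With three or more individuals, an impartial planner who pays no more than this must be a Nash utilitarian in all diverse states. One may still prefer relative utilitarianism, for instance because it normalizes each individual's utility without regard to the preferences of the others. Our results show that such a preference has to rest on grounds other than the number of alternatives that are allowed to matter.

\begin{appendices}
\section{}\label{app:nec}

In this appendix we derive the lower bound and the representations. Throughout, we fix a regular rule that satisfies P and has context size at most $k$, where $k\geq1$ is finite. Contexts are taken to be non-empty, which is harmless because they can be enlarged.

Products and quotients of vectors are taken coordinatewise, a dot denotes the inner product, and $\one=(1,\dots,1)$. A \emph{rescaling} is a map $g(x)=ax+b$ with $a\in\R^n_{++}$ and $b\in\R^n$. A \emph{spanning set} is a finite subset of $\R^n$ that does not lie in a hyperplane. A \emph{body} is a compact convex set with non-empty interior. Convergence of sets refers to the Hausdorff distance.

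A body is \emph{round} if it is strictly convex and has a unique supporting hyperplane at each boundary point. We use three standard facts (see Schneider, 2014). Round bodies are dense among bodies. If $K$ and $L$ are round, so is $(1-t)K+tL$ for $t\in[0,1]$. If bodies converge to a body $K$, they eventually contain any given compact subset of $\interior K$. We also use the Borsuk--Ulam theorem (Borsuk, 1933): a continuous map from a sphere centered at zero in $\R^{r+1}$ to $\R^r$ takes the same value at some pair of points $\xi,-\xi$.

We first express the rule in terms of weights, normalized to sum to one.

\begin{lemma}\label{lem:weights}
There is a function $\lambda$ on spanning sets such that $\lambda(u(S))\cdot u$ represents the evaluation in every diverse state. It has the following properties.
\begin{enumerate}
\item[(a)] $\lambda(X)$ depends only on $\conv X$.
\item[(b)] If $g(x)=ax+b$ is a rescaling, then $\lambda(gX)$ is proportional to $\lambda(X)/a$.
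\item[(c)] If spanning sets $X_m$ of bounded cardinality converge to a spanning set $X$, then $\lambda(X_m)\to\lambda(X)$.
\item[(d)] Call $C\subseteq X$ a context of $X$ if $\lambda(Y)=\lambda(X)$ for all spanning $Y$ with $C\subseteq Y\subseteq X$. Every $X$ has a context with at most $k$ points.
\end{enumerate}
Under SP, $\lambda$ is strictly positive. Under AN, it commutes with permutations of the coordinates.
\end{lemma}

\begin{proof}
Take two diverse states with menus $S,S'$ and utilities $u,u'$ such that $\conv u(S)=\conv u'(S')$. If the menus are disjoint, let $u''$ equal $u$ on $S$ and $u'$ on $S'$. By MIRA and IIA, the weights for $u''$ on $S\cup S'$ equal the weights in each of the two states. If the menus overlap, compare both states with a third whose menu is disjoint from $S\cup S'$. So $\lambda$ is well defined and satisfies (a). Part (b) holds because $u$ and $g\circ u$ represent the same profile. For (d), use a menu that $u$ maps bijectively onto $X$.

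Suppose (c) fails. Along a subsequence, $\lambda(X_m)\to\mu\neq\lambda(X)$. Listing points with repetitions and passing to a further subsequence, we can write $X_m=u^m(S)$ and $X=u(S)$ for a single menu $S$, with $u^m\to u$. As $\mu$ and $\lambda(X)$ are linearly independent, there are $x,y\in\triangle S$ with
\[
\mu\cdot(u(x)-u(y))>0>\lambda(X)\cdot(u(x)-u(y)).
\]
This violates CO. The last two statements are immediate.
\end{proof}

Next, we extend $\lambda$ to bodies. A finite set $C\subset K$ is a \emph{context of the body} $K$ if $\lambda(V)$ is the same for all spanning $V$ with $C\subseteq V\subset K$. We denote this common value by $\lambda(K)$. It does not depend on $C$, since $V$ can be chosen to contain two given contexts. Choosing $V\supseteq X$ shows that $\lambda(\conv X)=\lambda(X)$.

\begin{lemma}\label{lem:bodies}
Every body has a context with at most $k$ points, and $\lambda$ is continuous on bodies. Moreover, the following hold for bodies $K$ and $L$.
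\begin{enumerate}
\item[(a)] Let bodies or spanning sets $Z_m$ converge to $K$, and let contexts $C_m$ of $Z_m$ of bounded cardinality converge to $C$. Then $C$ is a context of $K$, and $\lambda(Z_m)\to\lambda(K)$.
\item[(b)] Let $C$ be a context of $K$. If $C\subset L\subseteq K$, then $C$ is a context of $L$ and $\lambda(L)=\lambda(K)$. If $g(x)=ax+b$ is a rescaling, then $gC$ is a context of $gK$, and $\lambda(gK)$ is proportional to $\lambda(K)/a$.
\item[(c)] If $K\cap L$ has non-empty interior and contains a context of $K$ and a context of $L$, then $\lambda(K)=\lambda(L)$.
\item[(d)] If $0<\lambda_i(K)<1$, then every context of $K$ has two points that differ in coordinate $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take any spanning $V$ with $C\subseteq V\subset K$. Choose finite sets $V_m$ of bounded cardinality with $C_m\subseteq V_m\subseteq Z_m$ and $V_m\to V$. For large $m$ they are spanning, so $\lambda(Z_m)=\lambda(V_m)\to\lambda(V)$ by Lemma \ref{lem:weights}(c). The limit does not depend on $V$, which proves (a).

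Contexts with at most $k$ points of a convergent sequence of sets have a convergent subsequence. Applying (a) to spanning sets that converge to $K$ therefore gives a context of $K$ with at most $k$ points. Applying it to bodies then gives continuity.

Part (b) follows from the definition and Lemma \ref{lem:weights}(b), and (c) follows by applying (b) to $K\cap L$. For (d), suppose all points of a context have the same $i$th coordinate. Let $g$ fix these points, stretch coordinate $i$ by a factor slightly above one, and leave the other coordinates alone. Then $\lambda(gK)=\lambda(K)$ by (c), contradicting (b).
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:collapse}
Let $K$ be round, let $d$ be the number of positive coordinates of $\lambda(K)$, and suppose $k\leq d+1$. Then $K$ has a context with at most $k-d+1$ points.
\end{proposition}

\begin{proof}
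We proceed in three steps. First, we choose finite approximations of $K$. Second, we reduce the claim to a bound on the codimension of a subspace. Third, we prove this bound.

\medskip
\emph{Step 1.} Consider the finite sets at distance less than $1/m$ from $K$. As $m\to\infty$, these sets converge to $K$ uniformly, even after deleting any one point. In particular, for large $m$ they are spanning and remain so after such a deletion. Among them, choose a set $X$ whose smallest context has the largest cardinality, say $\kappa\leq k$. Write $X$ as a list $(x_j)$ of distinct points. Let $U_j$ be the open ball of radius $\rho$ around $x_j$. A \emph{perturbation} replaces each $x_j$ by one, two or three points of $U_j$. Take $\rho\leq1/m$ so small that the balls are disjoint and all perturbations are at distance less than $1/m$ from $K$. We claim that for small enough $\rho$:
\begin{enumerate}
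\item[(i)] Every perturbation has a context with at most one point in each ball.
\end{enumerate}
Otherwise there are perturbations converging to $X$, each with a context that has at most $\kappa$ points, two of which lie in the same ball. Along a subsequence, these contexts meet the same balls. Let $C$ be the set of their centers, so that $|C|<\kappa$. Take a spanning $Y$ with $C\subseteq Y\subseteq X$. Far enough along the sequence, restricting a perturbation to the balls around $Y$ does not change its weights. Lemma \ref{lem:weights}(c) gives $\lambda(Y)=\lambda(X)$. Thus $C$ is a context of $X$, contradicting the definition of $\kappa$.

Now consider the lists $y\in\prod_jU_j$. For an index set $J$, the lists for which $\{y_j:j\in J\}$ is a context form a relatively closed set. This follows from Lemma \ref{lem:weights}(c), since a spanning sublist remains spanning under small changes. The finitely many closed sets with $|J|\leq k$ cover $\prod_jU_j$, so one of them has non-empty interior. Move $X$ to a point of this interior and take smaller balls inside the old ones. Then (i) still holds, and in addition:
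\begin{enumerate}
\item[(ii)] There is a set $J$ with $|J|\leq k$ such that $\{y_j:j\in J\}$ is a context of every $y\in\prod_jU_j$.
\end{enumerate}

\emph{Step 2.} The objects $X$, $\rho$ and $J$ depend on $m$. Passing to a subsequence and relabeling, assume that $J=\{1,\dots,l\}$ and that $x_j\to x_j^*\in K$ for $j\leq l$. By Lemma \ref{lem:bodies}(a), $C=\{x_1^*,\dots,x_l^*\}$ is a context of $K$, and $\lambda(X)\to\lambda(K)$. The limits need not be distinct. Suppose that $x_1^*,\dots,x_r^*$ lie on the boundary of $K$, with outer unit normals $\nu_1,\dots,\nu_r$, and that the others lie in the interior.

Let $D$ be the set of the $d$ individuals with $\lambda_i(K)>0$. Define the subspace
\[
H=\bigl\{(a,b)\in\R^{2n}:\ a\text{ is constant on }D,\quad \nu_j\cdot(ax_j^*+b)=0\text{ for all }j\leq r\bigr\}.
\]
In Step 3 we show that
\begin{equation}\label{eq:codim}
\codim H\leq r.
\end{equation}
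To see that this suffices, let $\beta$ be the number of distinct points among $x_1^*,\dots,x_r^*$. The affine function $x\mapsto\nu_j\cdot(x_j^*-x)$ is non-negative on $K$ and vanishes there only at $x_j^*$. Up to three such functions belonging to distinct points are linearly independent. Indeed, a linear relation would have coefficients of both signs. It would thus express one function as a positive combination of one or two others, which is impossible at the point where the first vanishes.

So the vectors $(\nu_j\cdot x_j^*,\nu_j)$ have rank at least $\min\{\beta,3\}$. They are the coefficients of the last $r$ equations defining $H$ when $a$ is restricted to multiples of $\one$. Constancy on $D$ imposes $d-1$ further independent equations, all of which hold for such $a$. Hence
\[
d-1+\min\{\beta,3\}\leq\codim H\leq r.
\]
Since $r\leq k\leq d+1$, this gives $\beta\leq2$ and then $\beta\leq r-d+1$. Therefore $|C|\leq\beta+l-r\leq k-d+1$.

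\medskip
\emph{Step 3.} Suppose (\ref{eq:codim}) fails. Then there is a subspace $E\subseteq\R^{2n}$ of dimension $r+1$ with $E\cap H=\{0\}$. Choose $M$ such that $\|ax+b\|\leq M\|(a,b)\|$ for all $x$ within distance one of $K$. Fix $\varepsilon\in(0,1)$.

As the supporting hyperplane at $x_j^*$ is unique, every direction $v$ with $\nu_j\cdot v<0$ points into $\interior K$. By compactness, there is a $\zeta>0$ such that $x_j^*+\zeta v\in\interior K$ for all $j\leq r$ and all unit vectors $v$ with $\nu_j\cdot v\leq-\varepsilon/(M+1)$. These points form a compact set.

Let $Z$ consist of one point from each ball other than $U_j$. For large $m$, uniformly in $Z$, the following statements hold. If $r<j\leq l$, then $U_j\subset\conv Z$. If $j\leq r$, then $y+\zeta v\in\conv Z$ for all $y\in U_j$ and all $v$ as above. Since also $2\rho\leq\zeta$ for large $m$, we obtain for $j\leq r$ and $y,y'\in U_j$ that
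\begin{equation}\label{eq:cone}
\nu_j\cdot(y-y')\geq\frac{\varepsilon}{M+1}\|y-y'\|\quad\Longrightarrow\quad y'\in\conv(Z\cup\{y\}).
\end{equation}
Fix such an $m$, large enough that $\lambda(X)$ is positive on $D$. Choose $\delta\in(0,1)$ with $(M+1)\delta<\rho$, and let $\Sigma$ be the sphere of radius $\delta$ in $E$. For $\xi=(a,b)\in\Sigma$, put
\[
g_\xi(x)=x+ax+b,\qquad h_j(\xi)=\nu_j\cdot(ax_j+b).
\]

Fix $\eta>0$. Starting from the list $g_\xi X$, we replace the points with indices $j=1,\dots,r$, one at a time, by points $x_j+t_j(\xi)\nu_j$. We do so in such a way that $t_j$ is continuous on $\Sigma$, that
\begin{equation}\label{eq:window}
|t_j(\xi)-h_j(\xi)|\leq\varepsilon\delta,
\end{equation}
and that each replacement changes $\lambda$ by at most $\eta$.

Suppose it is the turn of $j$. Let $Z$ consist of the other current points, which depend continuously on $\xi$. Put $y=g_\xi(x_j)$ and
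\[
z(s)=x_j+(h_j(\xi)+\varepsilon\delta s)\nu_j,\qquad s\in[-1,1].
\]
All these points lie in $U_j$. Write $[Y]$ for $\lambda(Z\cup Y)$, omitting braces, and define
\[
F(s)=\bigl\|[y,z(s)]-[y]\bigr\|,\qquad G(s)=\bigl\|[y,z(s)]-[z(s)]\bigr\|.
\]
We have $\nu_j\cdot(z(s)-y)=\varepsilon\delta s$ and $\|z(s)-y\|\leq(M+1)\delta$. So (\ref{eq:cone}) and Lemma \ref{lem:weights}(a) give $F(-1)=G(1)=0$. Furthermore,
\begin{equation}\label{eq:either}
s\leq s'\quad\Longrightarrow\quad F(s)=0\ \text{ or }\ G(s')=0.
\end{equation}
To see this, note that by (i) one of the points $y,z(s),z(s')$ has the property that $[Y]$ is the same for all subsets $Y$ of these three points that contain it. If this point is $y$, then $F(s)=0$. Otherwise $[y,z(s),z(s')]=[z(s),z(s')]$. By (\ref{eq:cone}), $z(s)$ lies in $\conv(Z\cup\{z(s')\})$ and can be dropped on both sides, so $G(s')=0$.

Let $\bar F(s)$ be the maximum of $F$ on $[-1,s]$, and let $\bar G(s)$ be the maximum of $G$ on $[s,1]$. The function $\bar F(s)-\bar G(s)+\eta s$ is jointly continuous in $(\xi,s)$. It is strictly increasing in $s$, negative at $-1$ and positive at $1$. Hence it has a unique zero $s(\xi)$, which is continuous in $\xi$. By (\ref{eq:either}), one of $\bar F$ and $\bar G$ vanishes at $s(\xi)$, and the other is then at most $\eta$. Thus $\|[y]-[z(s(\xi))]\|\leq\eta$. So $t_j(\xi)=h_j(\xi)+\varepsilon\delta s(\xi)$ is as required.

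After these $r$ replacements, move each remaining point back from $g_\xi(x_j)$ to $x_j$. This does not affect $\lambda$. For $r<j\leq l$, the reason is that $U_j$ lies in the convex hull of the other points. For $j\notin J$, the point can be deleted and reinserted by (ii). The resulting list depends on $\xi$ only through $t(\xi)=(t_1(\xi),\dots,t_r(\xi))$, and its weights are within $r\eta$ of $\lambda(g_\xi X)$.

By the Borsuk--Ulam theorem, $t(\xi)=t(-\xi)$ for some $\xi\in\Sigma$. (For $r=0$, any $\xi$ will do.) Then $\|\lambda(g_\xi X)-\lambda(g_{-\xi}X)\|\leq2r\eta$. As $h_j$ is linear, (\ref{eq:window}) also gives $|h_j(\xi)|\leq\varepsilon\delta$. Letting $\eta\to0$ and using compactness of $\Sigma$, we find $\xi=(a,b)\in\Sigma$ with
\[
\lambda(g_\xi X)=\lambda(g_{-\xi}X)\qquad\text{and}\qquad|h_j(\xi/\delta)|\leq\varepsilon\quad\text{for all }j\leq r.
\]
By Lemma \ref{lem:weights}(b), the equality means that $(1+a_i)/(1-a_i)$ is constant on $D$, and hence so is $a_i$. Finally, let $\varepsilon\to0$ and $m\to\infty$. The unit vectors $\xi/\delta$ have a limit point, and it lies in $E\cap H$. This is a contradiction.
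\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, necessity]
Suppose $d\geq2$ individuals have a say in a diverse state, and $k\leq d$. By continuity, there is a round body $K$ near $\conv u(S)$ such that $\lambda(K)$ has at least $d$ positive coordinates. By Proposition \ref{prop:collapse}, $K$ has a context with at most one point. This contradicts Lemma \ref{lem:bodies}(d), so $k\geq d+1$.

If $k\leq2$, it follows that every value of $\lambda$ is a unit vector $e_i$. Since $\lambda$ is continuous and the space of bodies is connected, $\lambda$ is constant.
\end{proof}

For the rest of this appendix, assume SP, $n\geq3$ and $k=n+1$. An \emph{anchor} of a body is a context with two points. By Proposition \ref{prop:collapse}, every round body has a context with at most two points. By approximation and Lemma \ref{lem:bodies}(a), so does every body. By Lemma \ref{lem:bodies}(d), any such context is an anchor, and its two points differ in every coordinate. In particular, limits of anchors as in Lemma \ref{lem:bodies}(a) are anchors.

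\begin{lemma}\label{lem:unique}
A round body has exactly one anchor.
\end{lemma}

\begin{proof}
Suppose the round body $K$ has two different anchors, and let $V$ be their union. The midpoints of pairs of distinct points of $V$ lie in $\interior K$. Let $P_\varepsilon$ be the convex hull of the closed $\varepsilon$-balls around these midpoints, and put $K_\varepsilon=\conv(V\cup P_\varepsilon)$. For small $\varepsilon$, $K_\varepsilon\subseteq K$.

By Lemma \ref{lem:bodies}(b), the finite collection of anchors of $K_\varepsilon$ that are contained in $V$ can only grow as $\varepsilon$ decreases. Fix a small $\varepsilon$ for which this collection, denoted by $\Gamma$, is the same for $K_\varepsilon$ and $K_{\varepsilon/2}$. It includes the two original anchors. Write $B=K_\varepsilon$ and $P=P_{\varepsilon/2}$, and note that $P\subset\interior B$.

For a list $y=(y_v)_{v\in V}$ near $y^0=(v)_{v\in V}$, let
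\[
Q(y)=\conv\bigl(\{y_v:v\in V\}\cup P\bigr).
\]
For $e=\{v,w\}\in\Gamma$, let $g_e^y$ be the rescaling that maps $v$ to $y_v$ and $w$ to $y_w$. It exists, is unique, and tends to the identity as $y\to y^0$, because $v$ and $w$ differ in every coordinate. Put $f_e(y)=\lambda(g_e^yB)$. By Lemma \ref{lem:bodies}(b),
\begin{equation}\label{eq:fe}
f_e(y)\quad\text{is proportional to}\quad\lambda(B)\,\frac{v-w}{y_v-y_w}.
\end{equation}
We claim that for all $y$ near $y^0$,
\begin{equation}\label{eq:select}
\lambda(Q(y))=f_e(y)\quad\text{for some }e\in\Gamma.
\end{equation}
Suppose this fails along a sequence $y^m\to y^0$. Passing to a subsequence, anchors $C_m$ of $Q(y^m)$ converge to an anchor $C$ of $Q(y^0)=K_{\varepsilon/2}$. There is an $e\in\Gamma$ with $C\cap V\subseteq e$. Indeed, if $C\subseteq V$ we take $e=C$, and otherwise one of the original anchors will do. Write $g_m=g_e^{y^m}$. We show that $C_m\subset g_mB$ for large $m$.

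Follow either point $x_m$ of $C_m$, with limit $x\in C$. Write it as a convex combination of the points $y_v^m$ and a point $z_m\in P$. We may assume that $z_m$ and the coefficients converge. There are two cases.

First, suppose no coefficient of a point $y_v^m$ tends to one. Then $x$ is a convex combination of points of $B$ that puts positive weight on a point of $P$ or on two points of $V$, and in the latter case on their midpoint. So $x\in\interior B$, and $x_m\in g_mB$ for large $m$.

Second, suppose the coefficient of $y_v^m$ tends to one. Then $x=v\in e$, so $y_v^m=g_m(v)\in g_mB$. Once the coefficient exceeds $1/2$, the point $x_m$ is a convex combination of $y_v^m$, the point $(y_v^m+z_m)/2$, and the points $(y_v^m+y_w^m)/2$ for $w\neq v$. All but the first converge to points of $\interior B$. Again $x_m\in g_mB$ for large $m$.

Thus $g_mB$ contains the anchor $C_m$ of $Q(y^m)$, while $Q(y^m)$ contains the anchor $g_me$ of $g_mB$. Both bodies contain $P$ for large $m$. By Lemma \ref{lem:bodies}(c), $\lambda(Q(y^m))=f_e(y^m)$. This contradiction proves (\ref{eq:select}).

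Take an open ball $W$ around $y^0$ on which (\ref{eq:select}) holds. For distinct $e,e'\in\Gamma$, pick $v\in e\setminus e'$. The vector $f_{e'}$ does not depend on $y_v$. By (\ref{eq:fe}), the derivative of the $n-1$ weight ratios of $f_e$ with respect to $y_v$ has full rank. Hence $\{y\in W:f_e(y)=f_{e'}(y)\}$ is a relatively closed smooth submanifold of codimension $n-1\geq2$. Removing these finitely many submanifolds from $W$ leaves a connected and dense set. On this set, the conditions $\lambda(Q(y))=f_e(y)$, $e\in\Gamma$, define a finite partition into relatively closed sets. So a single $e$ satisfies (\ref{eq:select}) on all of it, and by continuity on all of $W$.

Now choose $e'\in\Gamma\setminus\{e\}$ and $v\in e\setminus e'$. Move $y_v$ slightly from $v$ to a point of $B$ that is not on the line through $e$, and keep $y_w=w$ for $w\neq v$. Then $e'\subset Q(y)\subseteq B$, so $\lambda(Q(y))=\lambda(B)$. But $f_e(y)\neq\lambda(B)$ by (\ref{eq:fe}), a contradiction.
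\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}, necessity]
By Lemmas \ref{lem:bodies}(a) and \ref{lem:unique}, the anchor $\{p,q\}$ of a round body depends continuously on the body. No coordinate of $p-q$ vanishes, and the round bodies form a connected set. So the sign vector of $p-q$ is, up to interchanging $p$ and $q$, a constant $\sigma$. By approximation, every body has an anchor with sign vector $\sigma$. The function $K\mapsto\lambda(\sigma K)$ also has the properties in Lemma \ref{lem:bodies}. Replacing $\lambda$ by this function, it suffices to treat the case $\sigma=\one$.

Let $\bar x$ be the mean of the coordinates of $x$, and let $\pi(x)=x-\bar x\one$. Consider the double cones
\[
K_m=\{x\in\R^n:\ m|\bar x|+\|\pi(x)\|\leq1\}.
\]
Take an anchor $\{p_m,q_m\}$ of $K_m$ with $\gamma_m=p_m-q_m\in\R^n_{++}$. Put $g_m(x)=q_m+\gamma_mx$ and $L_m=g_m^{-1}K_m$, so that $\{0,\one\}$ is an anchor of $L_m$. Along a subsequence, the vectors $\alpha_m=\gamma_m/(n\bar\gamma_m)$ converge to a non-negative vector $\alpha$ whose coordinates sum to one. Define the slab
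\[
T=\{x\in\R^n:\ 0\leq\alpha\cdot x\leq1\}.
\]

We first show that every compact subset of $\interior T$ lies in $L_m$ for large $m$. Let $\tau=\alpha_m\cdot x\in(0,1)$. The mean of $g_m(x)$ equals both $\bar p_m-(1-\tau)\bar\gamma_m$ and $\bar q_m+\tau\bar\gamma_m$. Let $w=p_m$ if this mean is non-negative, and $w=q_m$ otherwise. Then
\begin{align*}
\bigl|\overline{g_m(x)}\bigr|&\leq|\bar w|-\min\{\tau,1-\tau\}\,\bar\gamma_m,\\
\|\pi(g_m(x))\|&\leq\|\pi(w)\|+n\bar\gamma_m\bigl(\|x\|+\sqrt n\bigr).
\end{align*}
The second line uses that $\pi$ is an orthogonal projection and that no coordinate of $\gamma_m$ exceeds $n\bar\gamma_m$. Since $w\in K_m$, we get $x\in L_m$ whenever $m\min\{\tau,1-\tau\}\geq n(\|x\|+\sqrt n)$. On a compact subset of $\interior T$, this holds uniformly for large $m$.

So for every body $P\subset\interior T$, the body $\conv(\{0,\one\}\cup P)$ has weights $\lambda(L_m)$ for all large $m$. In particular, $\lambda(L_m)$ is eventually equal to a constant $c\in\R^n_{++}$. Any body $L$ with $\{0,\one\}\subset L\subset T$ is a limit of such bodies, as one sees by taking $P=(1-\varepsilon)L+\varepsilon\one/2$. Therefore
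\begin{equation}\label{eq:slab}
\{0,\one\}\subset L\subset T\quad\Longrightarrow\quad\lambda(L)=c.
\end{equation}
It follows that $\alpha$ is strictly positive. For if $\alpha_i=0$, the rescaling $g$ that doubles coordinate $i$ preserves $T$. Take a body $L\subset T$ that contains $0$, $\one$ and $g^{-1}(\one)$. Then (\ref{eq:slab}) applies to both $L$ and $gL$, which contradicts Lemma \ref{lem:bodies}(b).

Finally, let $K$ be any body. Let $\gamma=p-q$, with $p,q\in K$, maximize $\sum_i\alpha_i\log\gamma_i$ over the strictly positive vectors in $K-K$. The first-order condition is
\begin{equation}\label{eq:foc}
\sum_{i\in N}\alpha_i\,\frac{x_i-y_i}{\gamma_i}\leq1\qquad\text{for all }x,y\in K.
\end{equation}
Taking first $y=q$ and then $x=p$ shows that $L=(K-q)/\gamma$ lies in $T$. It also contains $0$ and $\one$. By (\ref{eq:slab}) and Lemma \ref{lem:bodies}(b), $\lambda(K)$ is proportional to $c/\gamma$. This is (\ref{eq:asym}).
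\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, uniqueness]
We add AN to the preceding proof. Permutations of the coordinates now map anchors to anchors, so they map $\sigma$ to $\sigma$ or $-\sigma$. As $n\geq3$, a transposition fixes some coordinate and hence cannot map $\sigma$ to $-\sigma$. All signs are therefore equal, and we may take $\sigma=\one$.

The convex hull of $0$, $\one$ and a small ball around $\one/2$ is symmetric and lies in $T$. By (\ref{eq:slab}), all coordinates of $c$ are equal. For large $m$, $\lambda(K_m)$ is proportional to $c/\gamma_m$. Since $K_m$ is symmetric, all coordinates of $\gamma_m$ are equal, and hence so are those of $\alpha$. With these parameters, (\ref{eq:asym}) and (\ref{eq:nu}) represent the same evaluation.
\end{proof}

\section{}\label{app:suf}

In this appendix we verify the properties of the rules. The following lemma provides their contexts.

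\begin{lemma}\label{lem:basis}
Let $X\subset\R^d$ be finite, let $K=\conv X$, and let $\alpha\in\R^d_{++}$. Suppose $\gamma$ maximizes $\prod_i\gamma_i^{\alpha_i}$ over the strictly positive vectors in $K-K$. Then there is an affinely independent set $C\subseteq X$ with $\gamma\in\conv C-\conv C$.
\end{lemma}

\begin{proof}
Normalize $\alpha$ to sum to one. Write $\gamma=\sum_{x\in P}\theta_xx-\sum_{x\in Q}\theta'_xx$ as a difference of convex combinations with positive coefficients, where $P,Q\subseteq X$ and $|P|+|Q|$ is minimal. By (\ref{eq:foc}), the function $x\mapsto(\alpha/\gamma)\cdot x$ attains its maximum over $K$ at every point of $P$ and its minimum at every point of $Q$, and the two values differ by one. In particular, $P$ and $Q$ are disjoint.

Suppose $C=P\cup Q$ has a non-trivial affine dependence, $\sum_x\mu_xx=0$ with $\sum_x\mu_x=0$. Applying the linear function shows that $\mu$ sums to zero on $P$, and hence also on $Q$. So the coefficients $\theta+t\mu$ on $P$ and $\theta'-t\mu$ on $Q$ still sum to one each and still represent $\gamma$. Increasing $t$ until a coefficient vanishes contradicts minimality.
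\end{proof}

\begin{proof}[Proof of the remaining parts of Theorems \ref{thm:lower}--\ref{thm:all}]
Let $n\geq2$ and consider Nash utilitarianism. RA, IIA and AN are immediate. MIRA holds because $I$ and $\gamma$ depend only on $K=\conv u(S)$. SP holds because anyone who gains strictly in a Pareto improvement belongs to $I$.

For CO, let $K_m\to K$, where $K$ is a body, and let $\gamma_m$ and $\gamma$ be the corresponding gains. The vector $\gamma$ is a limit of strictly positive vectors in $K_m-K_m$. So any limit point of $\gamma_m$, which lies in $K-K$, has a product at least that of $\gamma$. By uniqueness it equals $\gamma$. Hence the weights converge, and CO follows.

We turn to the context size. The set $K-K$ contains a neighborhood of zero in its linear span. So $I$ is the union of the supports of the non-negative vectors in this span, and depends only on the affine hull of $u(S)$. If $I\neq\emptyset$, apply Lemma \ref{lem:basis} to the projection of $u(S)$ onto the coordinates in $I$, and choose one alternative for each point obtained. The utility vectors of these alternatives are affinely independent in $\R^n$. If $I=\emptyset$, choose none. In either case, extend the chosen alternatives to a set $C\subseteq S$ whose utility vectors form an affine basis of the affine hull of $u(S)$. Then $|C|\leq n+1$.

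Every menu between $C$ and $S$ has the same affine hull, and hence the same $I$. In such a menu the gains $\gamma$ remain feasible, and so remain optimal. Thus $C$ is a context. By the lower bound, the context size is exactly $n+1$.

For the converse in Theorem \ref{thm:all}, use (\ref{eq:asym}) in diverse states and Nash utilitarianism in all others. The same arguments apply, with $\sigma u(S)$ in place of $u(S)$ in diverse states. The two parts of the definition do not interact, because the affine hull is preserved both by the deletions in MIRA and by deletions outside $C$.

Finally, apply Nash utilitarianism to a fixed group of $d\geq2$ individuals and ignore the others. This rule is regular, satisfies P, and has context size $d+1$. Exactly these $d$ individuals have a say in every diverse state. So the bound in Theorem \ref{thm:lower} is attained.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ru}]
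The weight of an individual is the reciprocal of her utility range on the menu, and totally indifferent individuals are omitted. Regularity, SP and AN follow directly. A set with a best and a worst alternative for each individual is a context, so the context size is at most $2n$. Now take the menu with utility vectors $\pm e_i$ and $\pm e_i/2$ for $i\in N$. Deleting $e_i$ or $-e_i$ leaves the state diverse and changes only the range of individual $i$. So every context contains these $2n$ alternatives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Take $\alpha=c=(1,1)$, and either $\sigma=(1,1)$ or $\sigma=(1,-1)$. The construction above yields two regular rules with context size three that satisfy SP. Both satisfy AN, since for the second rule interchanging the individuals amounts to interchanging $p$ and $q$. On the menu with utility vectors $\pm(2,2)$ and $\pm(2,-1)$, the first-order conditions give $\gamma=(4,4)$ for the first rule and $\gamma=(4,2)$ for the second. The two evaluations differ.
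\end{proof}
\end{appendices}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt \parsep=0pt}
\item Arrow, K. J. (1963). \emph{Social Choice and Individual Values} (2nd ed.). Wiley.
\item Borsuk, K. (1933). Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. \emph{Fundamenta Mathematicae}, 20, 177--190.
\item Campbell, D. E., and Kelly, J. S. (2000). Information and preference aggregation. \emph{Social Choice and Welfare}, 17, 3--24.
\item Campbell, D. E., and Kelly, J. S. (2007). Social welfare functions that satisfy Pareto, anonymity, and neutrality, but not independence of irrelevant alternatives. \emph{Social Choice and Welfare}, 29, 69--82.
\item Dhillon, A., and Mertens, J.-F. (1999). Relative utilitarianism. \emph{Econometrica}, 67, 471--498.
\item Fleurbaey, M., Suzumura, K., and Tadenuma, K. (2005). Arrovian aggregation in economic environments: How much should we know about indifference surfaces? \emph{Journal of Economic Theory}, 124, 22--44.
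\item G\"artner, B., Matou\v{s}ek, J., R\"ust, L., and \v{S}kovro\v{n}, P. (2008). Violator spaces: Structure and algorithms. \emph{Discrete Applied Mathematics}, 156, 2124--2141.
\item Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. \emph{Journal of Political Economy}, 63, 309--321.
\item Hylland, A. (1980). Aggregation procedure for cardinal preferences: A comment. \emph{Econometrica}, 48, 539--542.
\item Kalai, E. (1977). Nonsymmetric Nash solutions and replications of 2-person bargaining. \emph{International Journal of Game Theory}, 6, 129--133.
\item Kalai, E., and Schmeidler, D. (1977). Aggregation procedure for cardinal preferences: A formulation and proof of Samuelson's impossibility conjecture. \emph{Econometrica}, 45, 1431--1438.
\item Kaneko, M., and Nakamura, K. (1979). The Nash social welfare function. \emph{Econometrica}, 47, 423--435.
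\item Nash, J. F. (1950). The bargaining problem. \emph{Econometrica}, 18, 155--162.
\item Peitler, P., and Schlag, K. H. (2026). Putting context into preference aggregation. arXiv:2609.19888.
\item Schneider, R. (2014). \emph{Convex Bodies: The Brunn--Minkowski Theory} (2nd ed.). Cambridge University Press.
\item Shapley, L. S. (1969). Utility comparison and the theory of games. In \emph{La D\'ecision} (pp.\ 251--263). \'Editions du CNRS.
\item Sprumont, Y. (2013). On relative egalitarianism. \emph{Social Choice and Welfare}, 40, 1015--1032.
\item Vartiainen, H. (2007). Collective choice with endogenous reference outcome. \emph{Games and Economic Behavior}, 58, 172--180.
\end{list}

\end{document}
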